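# On the converse of the Treves theorem for the AKNS equation.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treves proved that the conserved functionals of the AKNS equation have zero residue on certain pairs of Laurent series with a simple pole, and conjectured the converse. We prove this conjecture. It is the $\mathfrak{sl}_2$ case of a necessary and sufficient residue criterion, which we establish for the AKNS hierarchy of any simple Lie algebra and any nonzero semisimple element; the vector and matrix nonlinear Schrödinger equations are included. For the AKNS equation we also find all pairs of Laurent series on which the conserved functionals vanish independently of the coefficients of high order. Apart from the holomorphic pairs, they form families indexed by two positive integers. The pairs of Treves and those of Morosi and Pizzocchero have indices $(1,1)$ and $(2,1)$.

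**Keywords:** AKNS and NLS equations, conservation laws, formal Laurent series, Bäcklund transformations.

**AMS Subject classifications:** 35Q55, 37K10, 37K30, 37K35.

## 1. Introduction and preliminaries.

The integral of a differential polynomial can be evaluated on formal Laurent series, by reading it as a residue. Treves [1] found that the conserved functionals of the KdV equation are exactly those vanishing on one explicit family of series. In [2] he considered the AKNS equation
$$q_t=\tfrac12 q_{xx}-q^2r,\qquad r_t=-\tfrac12 r_{xx}+qr^2, \tag{1.1}$$
and the set $\mathcal T$ of pairs
$$q=e^{\varphi}\Big(\frac1x+\alpha+\beta x+O(x^2)\Big),\qquad r=e^{-\varphi}\Big(\frac1x-\alpha+\beta x+O(x^2)\Big), \tag{1.2}$$
where $\varphi,\alpha,\beta\in\mathbb C$ and the two remainders are arbitrary. He proved that the conserved functionals of (1.1) vanish on $\mathcal T$, and left the converse as a conjecture. (We quote both statements in the form reported in [3].)

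Other proofs of the vanishing in the KdV case are due to Dickey [4], who also treated the Boussinesq hierarchy (see [5] as well), and to Morosi and Pizzocchero [6]. Dickey [7] later gave a shorter proof of the KdV theorem. In [3], Morosi and Pizzocchero obtained the AKNS vanishing theorem by writing the pairs (1.2) as Bäcklund transforms of holomorphic pairs. In the same way they found a second family,
$$q=e^{\varphi}\Big(\frac2{x^2}+\alpha+\beta x+O(x^2)\Big),\qquad r=e^{-\varphi}\big(1+\beta x^3+O(x^4)\big), \tag{1.3}$$
on which the conserved functionals vanish. To our knowledge, the converse for AKNS has remained open.

The present paper contains three results.

- The conjecture of Treves is true (Prop. 2.1).
- A necessary and sufficient criterion of the same kind holds for every simple Lie algebra (Prop. 2.3).
- For (1.1), all families with arbitrary tails, such as (1.2) and (1.3), can be listed (Prop. 2.4).

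We keep from [3] the idea of producing the test series from holomorphic ones. However, we use a Bäcklund transformation with a nilpotent residue in the spectral parameter. It is a dressing in the sense of Terng and Uhlenbeck [8]; nilpotent factors of this type were studied for $GL(n)$ by Goertsches [9]. The transformation depends on a primitive $\tau$, and hence on an integration constant which moves the pole. If a functional has zero residue wherever the pole lies, its first variation in $1/\tau$ is a total derivative. We show that this forces its Hamiltonian vector field to have a Lax representation. This intermediate condition resembles the description of integrals of motion by screening operators, due to Feigin and Frenkel [10], whose results we do not use.

Section 2 states the results, and Section 3 constructs the Bäcklund transformation. Section 4 proves Props. 2.1 and 2.3, and Section 5 proves Prop. 2.4. The Appendix collects the facts about Lax operators that we need. The rest of this section fixes the notation.

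**The Lie algebra.** Let $\mathfrak g$ be a complex simple Lie algebra, with the invariant form $(\,,)$ for which long roots have square length $2$. Fix a semisimple $A\neq0$ and put
$$\mathfrak k=\ker \operatorname{ad}A,\qquad \mathfrak m=\operatorname{im}\operatorname{ad}A,\qquad \mathfrak z=\text{centre of }\mathfrak k .$$
Then $\mathfrak g=\mathfrak k\oplus\mathfrak m$ orthogonally, and $[\mathfrak k,\mathfrak m]\subset\mathfrak m$. Superscripts $\mathfrak k,\mathfrak m$ denote the projections. We write $\operatorname{ad}_A^{-1}$ for the inverse of $\operatorname{ad}A$ on $\mathfrak m$. The subalgebra generated by $\mathfrak m$ is an ideal, so $\mathfrak m$ generates $\mathfrak g$.

Let $\mathcal O$ be the minimal nilpotent orbit, that is, the orbit of a long root vector [11]. It is an irreducible cone spanning $\mathfrak g$, and
$$[Y,[Y,Z]]=-2(Y,Z)\,Y\qquad(Y\in\mathcal O,\ Z\in\mathfrak g). \tag{1.4}$$

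**Formal variational calculus** [12]. Let $S$ be an $\mathfrak m$-valued indeterminate. Let $\mathfrak F$ be the algebra of polynomials without constant term in the components of $S,S_x,\dots,S^{(j)},\dots$, and let $\mathfrak F^+=\mathbb C\oplus\mathfrak F$. The total derivative is written $\partial$ or $\cdot_x$. We give $S^{(j)}$ *order* $j$ and *weight* $j+1$.

A *functional* is a class $h=\int F\in\mathfrak F/\partial\mathfrak F$. It is zero if and only if its variational derivative $\delta h/\delta S\in\mathfrak m\otimes\mathfrak F^+$ is zero. A *vector field* $X\in\mathfrak m\otimes\mathfrak F^+$ defines the derivation $\mathcal L_X$ which commutes with $\partial$ and satisfies $\mathcal L_XS=X$. One has $\mathcal L_Xh=\int(\delta h/\delta S,X)$, and $h$ is *conserved* by $X$ if this is zero. The Hamiltonian vector field of $h$ is
$$X_h=[A,\delta h/\delta S].$$
Invariance of the form gives $\mathcal L_{X_h}h'=-\mathcal L_{X_{h'}}h$.

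**The hierarchy** [13, 14]. Let $L=\partial-\lambda A-S$. A vector field $X$ is a *Lax vector field* if
$$X=[L,B]=B_x-[\lambda A+S,B]\qquad\text{for some } B\in\mathfrak g\otimes\mathfrak F^+[\lambda]. \tag{1.5}$$
There are unique series $u=\sum_{i\ge1}u_i\lambda^{-i}$ and $H=\sum_{i\ge1}H_i\lambda^{-i}$, with $u_i\in\mathfrak m\otimes\mathfrak F$ and $H_i\in\mathfrak k\otimes\mathfrak F$, such that
$$L=e^{\operatorname{ad}u}(\partial-\lambda A-H). \tag{1.6}$$
The *fundamental invariants* are
$$h_i^z=\textstyle\int(z,H_i),\qquad z\in\mathfrak k\ \text{ if } i=1,\quad z\in\mathfrak z\ \text{ if } i\ge2 .$$
Put $G^z=e^{\operatorname{ad}u}z=\sum_{j\ge0}G_j^z\lambda^{-j}$, and let $B_d^z$ be the polynomial part of $\lambda^dG^z$. Then $h_{d+1}^z$ has Hamiltonian vector field $[L,B_d^z]$ (Prop. A.1). We call a vector field *admissible* if it has the form
$$X=[L,B],\qquad B=\sum_{j=0}^dB_j^{z_j},\qquad z_j\in\mathfrak z,\quad d\ge2,\quad \operatorname{ad}z_d\text{ invertible on }\mathfrak m. \tag{1.7}$$
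The basic example is $B=B_2^A$, which gives the generalized nonlinear Schrödinger equation (see [15] for the case of Hermitian symmetric spaces). Explicitly,
$$B_2^A=\lambda^2A+\lambda S+\operatorname{ad}_A^{-1}S_x+\tfrac12[S,\operatorname{ad}_A^{-1}S]^{\mathfrak k}.$$
It yields (1.1) when
$$\mathfrak g=\mathfrak{sl}_2,\qquad A=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S=\begin{pmatrix}0&q\\ r&0\end{pmatrix}. \tag{1.8}$$

## 2. The Treves criterion, its converse and its variants.

Let $\mathcal Q=\mathbb C((x))$; the elements of $\mathbb C[[x]]$ are called *holomorphic*. For $h=\int F$ and $S\in\mathfrak m\otimes\mathcal Q$, put $h(S)=\operatorname{Res}F(S)$, the coefficient of $x^{-1}$. This does not depend on the choice of $F$, and it is zero when $S$ is holomorphic.

**2.1 Proposition.** *A functional is conserved by the AKNS equation (1.1) if and only if it vanishes on all the pairs (1.2).* ◇

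The "only if" part is the theorem of Treves, and the "if" part is his conjecture. We deduce both from a statement for arbitrary $\mathfrak g$ and $A$.

**2.2 Definition.** $\mathcal T_A$ is the set of series
$$S=\frac{[A,N]}{x}+\sum_{j\ge0}S_jx^j\qquad(S_j\in\mathfrak m)$$
such that
$$N\in\mathcal O,\qquad (A,N)=1,\qquad [S_0,N]\in\mathbb C\,[A,N],\qquad (S_1,N)=0. \tag{2.1}$$
◇

**2.3 Proposition.** *Let $X$ be an admissible vector field. For a functional $h$, the following are equivalent:*

*(a) $h$ is conserved by $X$;*

*(b) $h(S)=0$ for all $S\in\mathcal T_A$;*

*(c) $X_h$ is a Lax vector field;*

*(d) $h$ is a linear combination of fundamental invariants.* ◇

The point of this proposition is the residue criterion (b). The implications (c) ⇒ (d) ⇒ (a) are of a standard kind.

**Example.** Take $\mathfrak g=\mathfrak{sl}_{m+n}$, and let $A$ be the traceless part of $\operatorname{diag}(1_m,-1_n)$. Let $q,r$ be the upper and lower off-diagonal blocks of $S$. Then $B_2^A$ gives the matrix equation
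$$q_t=\tfrac12q_{xx}-qrq,\qquad r_t=-\tfrac12r_{xx}+rqr .$$
The elements of $\mathcal O$ with $(A,N)=1$ are
$$N=\tfrac12\begin{pmatrix}v_1\\-v_2\end{pmatrix}\begin{pmatrix}y_1^T&y_2^T\end{pmatrix},\qquad v_1,y_1\in\mathbb C^m,\quad v_2,y_2\in\mathbb C^n,\quad y_i^Tv_i=1 .$$
A matrix commutes with $N$ exactly when the two factors of $N$ are a right and a left eigenvector for it, with the same eigenvalue. It follows that $\mathcal T_A$ consists of the pairs
$$q=\frac{v_1y_2^T}{x}+q_0+q_1x+\cdots,\qquad r=\frac{v_2y_1^T}{x}+r_0+r_1x+\cdots$$
such that, for some $\alpha\in\mathbb C$,
$$q_0v_2=\alpha v_1,\quad y_1^Tq_0=\alpha y_2^T,\quad r_0v_1=-\alpha v_2,\quad y_2^Tr_0=-\alpha y_1^T,\quad y_1^Tq_1v_2=y_2^Tr_1v_1 .$$
For $m=n=1$ this is the set $\mathcal T$, with $e^\varphi=v_1y_2$. ◇

We return to (1.1). Say that $(q,r)\in\mathcal Q^2$ is a *Treves pair* if, for some $M$, all conserved functionals vanish on the whole of $(q,r)+x^M\mathbb C[[x]]^2$. Both (1.2) and (1.3) consist of Treves pairs. We shall use the Toda shift (see, e.g., [16])
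$$\Theta(q,r)=\Big(q\big(qr-(q_x/q)_x\big),\ \frac1q\Big),\qquad \Theta^{-1}(q,r)=\Big(\frac1r,\ r\big(qr-(r_x/r)_x\big)\Big), \tag{2.2}$$
which maps $\{q\ne0\}$ bijectively onto $\{r\neq0\}$. We write $\operatorname{ord}$ for the lowest exponent of $x$ in a series.

**2.4 Proposition.** *For integers $k,l\ge1$, the set*
$$\mathcal T_{k,l}=\Theta^{-l}\{(\chi,\rho)\in\mathbb C[[x]]^2\ :\ \operatorname{ord}\rho=k+l-1\}$$
*is well defined, and its elements satisfy*
$$\operatorname{ord}q=l-k-1,\qquad \operatorname{ord}r=k-l-1,\qquad qr=\frac{kl}{x^2}+O\Big(\frac1x\Big). \tag{2.3}$$
*The set of all Treves pairs is the disjoint union of $\mathbb C[[x]]^2$ and the sets $\mathcal T_{k,l}$.* ◇

**Remark.** Writing $\rho=x^ke^f$, we see that $\mathcal T_{k,1}$ consists of the pairs
$$q=x^{-k}e^{-f},\qquad r=e^f\big(kx^{k-2}-x^kf_{xx}+x^{2k}e^f\chi\big),\qquad f,\chi\in\mathbb C[[x]].$$
Expansion shows that $\mathcal T_{1,1}=\mathcal T$, and that (1.3) is the part of $\mathcal T_{2,1}$ where $f_x(0)=0$. Thus Prop. 2.4 contains both vanishing theorems of [3].

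Prop. 2.1 has no analogue for (1.3), since the non-conserved functional $\int r$ vanishes there. Also, Prop. 2.4 does not describe every common zero of the conserved functionals: each pair $(q,0)$ is such a zero, but it is not a Treves pair if $q$ has a pole. ◇

## 3. A Bäcklund transformation attached to the minimal orbit.

Let $\mathcal O_A=\{Y\in\mathcal O:(A,Y)\ne0\}$, and write $a=(A,Y)$. Let $\mathfrak E$ be the algebra of functions on $\mathcal O_A$ generated by the linear functions and $1/a$. For $Z\in\mathfrak g$, the vector field $Y\mapsto[Z,Y]$ gives a derivation $Z\cdot$ of $\mathfrak E$. Up to a sign, this makes $\mathfrak E$ a $\mathfrak g$-module. Since $\mathcal O$ is a connected orbit, the only invariants of this module are the constants.

With two more indeterminates $\mu$ and $\tau$, put
$$\mathfrak K=\mathfrak F^+[\mu]\otimes\mathfrak E,\qquad \mathfrak J=\tau^{-1}\mathfrak K[\tau^{-1}].$$
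We extend $\partial$ to $\mathfrak K[\tau,\tau^{-1}]$ by
$$\partial\mu=0,\qquad \partial Y=[\mu A+S,Y],\qquad \partial\tau=a .$$

**3.1 Definition.** The *Bäcklund transform* of $S$ is $\tilde S=S+[A,Y]/\tau$. ◇

**3.2 Lemma.** *The map $\partial$ is injective on $\mathfrak J$. Each $f\in\mathfrak J$ can be written uniquely as*
$$f=\partial P+\rho\,\frac a\tau,\qquad P\in\mathfrak J,\quad\rho\in\mathfrak K. \tag{3.1}$$

**Proof.** For $c\in\mathfrak K$ and $n\ge1$ we have $\partial(c\tau^{-n})=c_x\tau^{-n}-nac\,\tau^{-n-1}$. Since $a$ is invertible, the degree of $f$ in $\tau^{-1}$ can be lowered to $1$ by subtracting derivatives. The same formula shows that, if $P\neq0$ has degree $n\geq 1$, then $\partial P$ has degree $n+1\ge2$. This gives injectivity and uniqueness. ◇

**3.3 Lemma.** *Let $X=[L,B]$ be a Lax vector field, and let $B'=dB/d\lambda$. Extend $\mathcal L_X$ to a derivation $D$ of $\mathfrak K[\tau,\tau^{-1}]$ by*
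$$D\mu=0,\qquad DY=[B(\mu),Y],\qquad D\tau=(B'(\mu),Y).$$
*Then $D$ commutes with $\partial$, and $D\tilde S=X(\tilde S)$.*

**Proof.** *Step 1.* Eq. (1.5) at $\lambda=\mu$ gives $D\partial Y=\partial DY$. Differentiating (1.5) in $\lambda$ gives $B'_x-[\lambda A+S,B']=[A,B]$. Hence
$$\partial D\tau=([A,B(\mu)],Y)=(A,DY)=D\partial\tau .$$
So $D$ and $\partial$ commute, and (1.5) reads $[L,D-B]=0$.

*Step 2.* Put $p=Y/\tau$, $\zeta=\lambda-\mu$ and $\gamma=\exp(-\operatorname{ad}p/\zeta)$. By (1.4),
$$\gamma=1-\zeta^{-1}\operatorname{ad}p+\tfrac12\zeta^{-2}(\operatorname{ad}p)^2 .$$
Let $(\mathsf d,C)$ be either $(\partial,\lambda A+S)$ or $(D,B)$, and write $C=C_0+\zeta C_1+\zeta^2C_2(\zeta)$. In both cases $\mathsf dp=[C_0,p]-(C_1,p)p$. Therefore
$$\gamma(\mathsf d-C_0)=\mathsf d-C_0-\frac{(C_1,p)\,p}{\zeta},\qquad \gamma(\zeta C_1)=\zeta C_1+[C_1,p]-\frac{(C_1,p)\,p}{\zeta}.$$
The poles cancel in the difference, and $\gamma(\zeta^2C_2)$ is a polynomial in $\zeta$. Thus $\gamma(\mathsf d-C)=\mathsf d-\tilde C$, where $\tilde C-C$ is a polynomial in $\lambda$ with coefficients in $\mathfrak g\otimes\mathfrak J$.

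In the first case we obtain $\tilde L=\partial-\lambda A-\tilde S$. In the second we obtain some $D-\tilde B$. Applying $\gamma$ to $[L,D-B]=0$ gives $D\tilde S=[\tilde L,\tilde B]$.

*Step 3.* Substituting $\tilde S$ for $S$ in (1.5) gives $X(\tilde S)=[\tilde L,B(\tilde S)]$. So $\Delta=\tilde B-B(\tilde S)$ is a polynomial in $\lambda$ with coefficients in $\mathfrak g\otimes\mathfrak J$, and $[\tilde L,\Delta]$ is $\mathfrak m$-valued and independent of $\lambda$.

Suppose that $\Delta$ has a nonzero leading term $\Delta_n\lambda^n$. The coefficient of $\lambda^{n+1}$ in $[\tilde L,\Delta]$ shows that $\Delta_n$ is $\mathfrak k$-valued. The $\mathfrak k$-part of the coefficient of $\lambda^n$ then gives $\partial\Delta_n=0$, which contradicts Lemma 3.2. Hence $\Delta=0$. ◇

We now pass to Laurent series. A triple $(S,\mu,Y_0)\in\mathfrak m[[x]]\times\mathbb C\times\mathcal O_A$ defines a character of $\mathfrak K$, by evaluating the derivatives of $S$ at $x=0$. These characters separate the elements of $\mathfrak K$.

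By Taylor's formula, the triple also defines a morphism of differential algebras $\mathfrak K\to\mathbb C[[x]]$. This morphism sends $Y$ to the solution of $Y_x=[\mu A+S,Y]$ with $Y(0)=Y_0$. We extend it to $\mathfrak K[\tau,\tau^{-1}]\to\mathcal Q$ by
$$\tau\mapsto\int_0^x(A,Y)\,dx=(A,Y_0)x+O(x^2),$$
and denote the image of $\tilde S$ by $\mathcal B(S,\mu,Y_0)$.

**3.4 Lemma.** *For each fixed $\mu\in\mathbb C$,*
$$\mathcal T_A=\{\mathcal B(S,\mu,Y_0)\ :\ S\in\mathfrak m[[x]],\ Y_0\in\mathcal O_A\}.$$

**Proof.** *Step 1. A grading.* Let $N\in\mathcal O$ with $(A,N)=1$, and put $R=[A,N]$. By (1.4), $[R,N]=-2N$. Since $R\in[\mathfrak g,N]$, Morozov's lemma provides $e$ with $[R,e]=2e$ and $[e,N]=R$. The image of $(\operatorname{ad}N)^2$ is $\mathbb CN$. So, by the representation theory of $\mathfrak{sl}_2$, the eigenspaces of $\operatorname{ad}R$ satisfy
$$\mathfrak g=\bigoplus_{j=-2}^2\mathfrak g_j,\qquad \mathfrak g_2=\mathbb Ce,\qquad \mathfrak g_{-2}=\mathbb CN,\qquad [\mathfrak g,N]\subset\mathbb CR+\mathfrak g_{-1}+\mathbb CN .$$
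The centralizer of $N$ is graded, and lies in $\mathfrak g_0+\mathfrak g_{-1}+\mathfrak g_{-2}$. Moreover $(e,N)=1$, $(R,R)=2$ and $(A,R)=0$.

If $[Z,N]=cR$, then $Z-ce$ commutes with $N$. Thus
$$[Z,N]=cR\quad\Longrightarrow\quad (Z,\mathfrak g_{-1})=0,\quad (Z,N)=c. \tag{3.2}$$

*Step 2. Every transform lies in $\mathcal T_A$.* Rescaling $Y_0$ does not change $\mathcal B(S,\mu,Y_0)$, so we may take $Y_0=N$ as in Step 1. Write
$$Y=N+Y_1x+Y_2x^2+\cdots,\qquad M=\mu A+\tilde S=\frac Rx+M_0+M_1x+\cdots .$$
By (1.4),
$$Y_x=[M,Y]+\frac{2a}{\tau}Y,\qquad\text{where}\quad \frac{2a}\tau=\frac2x+t+\kappa x+\cdots,\quad t=(A,Y_1).$$
The coefficients of $x^0$ and $x^1$ give
$$[M_0,N]=-(1+\operatorname{ad}R)Y_1-tN, \tag{3.3}$$
$$0=[R,Y_2]+[M_0,Y_1]+[M_1,N]+tY_1+\kappa N. \tag{3.4}$$
Now $Y_1=[\mu A+S(0),N]$ lies in $[\mathfrak g,N]$. Hence $Y_1=-cR+y+tN$ with $c\in\mathbb C$ and $y\in\mathfrak g_{-1}$. Here the coefficient of $N$ is found by pairing with $A$ and using (3.2).

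Eq. (3.3) becomes $[M_0,N]=cR$. Pairing (3.4) with $R$, and using (3.2) for $Z=M_0$, we get
$$0=(M_0,y+2tN)+2(M_1,N)-2tc=2(M_1,N).$$
Thus $\tilde S$ satisfies (2.1).

*Step 3. Every $\tilde S\in\mathcal T_A$ is a transform.* Expand $M=\mu A+\tilde S$ as above. By (2.1), $[M_0,N]=cR$ for some $c$, and $(M_1,N)=0$. The automorphism $\sigma=\exp(cx\operatorname{ad}e)$ takes $\partial-M$ to $\partial-M'$, where
$$M'=\frac Rx+M_0'+M_1'x+\cdots,\qquad M_0'=M_0-ce,\qquad M_1'=M_1+c[e,M_0'] .$$
Here $M_0'$ commutes with $N$, and so $(M_1',N)=c\,(e,[M_0',N])=0$. Therefore the components of $M'-R/x$ in $\mathfrak g_2$ and $\mathfrak g_1$ are $O(x^2)$ and $O(x)$, respectively.

Let $x^{\operatorname{ad}R}$ be the automorphism which multiplies $\mathfrak g_j$ by $x^j$. Its inverse takes $\partial-M'$ to $\partial-M''$, where $M''=x^{-\operatorname{ad}R}(M'-R/x)$ is holomorphic. The $\mathfrak g_0$-component of $M''(0)$ is that of $M_0'$, so it commutes with $N$.

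Let $W\in\mathfrak g[[x]]$ solve $W_x=[M'',W]$ with $W(0)=N$. Its $\mathfrak g_{-2}$-component is $N+O(x^2)$, and its $\mathfrak g_{-1}$-component is $O(x)$. Hence
$$\hat Y=\sigma^{-1}x^{\operatorname{ad}R}\,W=\frac N{x^2}-\frac{cR}{x}+O(1),\qquad \hat Y_x=[M,\hat Y].$$
The fundamental solution of the equation for $W$ is an automorphism of $\mathfrak g[[x]]$. So $\hat Y$ is the image of $N$ under an automorphism of $\mathfrak g\otimes\mathcal Q$, and it satisfies (1.4).

Since $(A,\hat Y)=x^{-2}+O(1)$ has no residue, there is $\tau=x+O(x^2)$ with $(1/\tau)_x=-(A,\hat Y)$. Put
$$Y=\tau^2\hat Y,\qquad S=\tilde S-[A,Y]/\tau .$$
Both series are holomorphic, $Y(0)=N$, and $\tau_x=(A,Y)$. Finally, by (1.4),
$$Y_x=[M,Y]+\frac{2(A,Y)}\tau Y=[\mu A+S,Y].$$
Thus $\tilde S=\mathcal B(S,\mu,N)$. ◇

For $h=\int F$, the difference $F(\tilde S)-F(S)$ lies in $\mathfrak J$. Lemma 3.2 defines $P\in\mathfrak J$ and $\rho_h\in\mathfrak K$ by
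$$F(\tilde S)-F(S)=\partial P+\rho_h\,\frac a\tau. \tag{3.5}$$
Mapping (3.5) to $\mathcal Q$ and taking residues, we obtain
$$h\big(\mathcal B(S,\mu,Y_0)\big)=\text{the value of }\rho_h\text{ at }(S,\mu,Y_0). \tag{3.6}$$

## 4. Proofs of Propositions 2.1 and 2.3.

Let $V\subset\mathfrak E$ be the space of linear functions $Y\mapsto(Z,Y)$. It is a submodule, and it is isomorphic to $\mathfrak g$ because $\mathcal O_A$ spans $\mathfrak g$. The primitives supplied by Lemma 3.2 may have the denominator $a$. The next lemma removes it.

**4.1 Lemma.** *If $b\in\mathfrak K$ and $\partial b\in\mathfrak F^+[\mu]\otimes V$, then $b\in\mathfrak F^+[\mu]\otimes V+\mathbb C[\mu]$.*

**Proof.** The class $\bar b$ of $b$ in $\mathfrak F^+[\mu]\otimes(\mathfrak E/V)$ satisfies $\partial\bar b=0$. If $\bar b$ had order $j\ge0$, then $\partial\bar b$ would contain $S^{(j+1)}$ nontrivially. So $\bar b\in\mathbb C[\mu]\otimes(\mathfrak E/V)$, and the equation becomes $(\mu A+S)\cdot\bar b=0$. Its part linear in $S$ shows that $\mathfrak m$ annihilates the coefficients of $\bar b$. Since $\mathfrak m$ generates $\mathfrak g$, so does $\mathfrak g$.

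Let $f\in\mathfrak E$ represent one of these coefficients. Then $V+\mathbb Cf$ is a finite-dimensional module, and $\mathfrak g\cdot f\subset V$. By Weyl's theorem on complete reducibility, $f$ differs from an element of $V$ by an invariant, that is, by a constant. ◇

**Proof of Prop. 2.3.**

**(b) ⇒ (c).** By Lemma 3.4 and (3.6), $\rho_h=0$. We compare the coefficients of $\tau^{-1}$ in (3.5). Since $\partial^j\tilde S=S^{(j)}+\tau^{-1}\partial^j[A,Y]+O(\tau^{-2})$, this gives
$$\sum_j\Big(\frac{\partial F}{\partial S^{(j)}},\,\partial^j[A,Y]\Big)=\partial P_1,$$
where $P_1$ is the coefficient of $\tau^{-1}$ in $P$. After integration by parts, the left-hand side becomes $(\delta h/\delta S,[A,Y])=-(X_h,Y)$.

Hence $(X_h,Y)=\partial b$ for some $b\in\mathfrak K$. By Lemma 4.1 we may take $b=(B,Y)$ with $B\in\mathfrak g\otimes\mathfrak F^+[\mu]$. Then
$$(X_h,Y)=(B_x,Y)+(B,[\mu A+S,Y])=(B_x-[\mu A+S,B],Y).$$
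As $\mathcal O_A$ spans $\mathfrak g$, this is (1.5) with $\mu$ in place of $\lambda$.

**(c) ⇒ (d).** By Prop. A.2, $X_h=X_{h'}$ for a linear combination $h'$ of fundamental invariants. Then $\delta(h-h')/\delta S=0$, so $h=h'$.

**(d) ⇒ (a).** This is Prop. A.1 iii).

**(a) ⇒ (b).** Let $X=[L,B]$ be as in (1.7), and let $D$ be as in Lemma 3.3. Write $\rho=\rho_h$.

*Step 1. An equation for $\rho$.* By hypothesis, $\mathcal L_XF=\partial J$ for some $J\in\mathfrak F$. Lemma 3.3 then gives
$$D\big(F(\tilde S)-F(S)\big)=\partial\big(J(\tilde S)-J(S)\big)\in\partial\mathfrak J .$$
By (3.5), $D(\rho a/\tau)\in\partial\mathfrak J$. On the other hand, $D(a/\tau)=\partial(D\tau/\tau)$, and therefore
$$D\Big(\rho\frac a\tau\Big)=\frac{a\,D\rho-(D\tau)\,\partial\rho}{\tau}+\partial\Big(\frac{\rho\,D\tau}{\tau}\Big).$$
The uniqueness in Lemma 3.2 yields
$$a\,D\rho=(D\tau)\,\partial\rho. \tag{4.1}$$

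*Step 2. We have $\rho\in\mathbb C[\mu]$.* Let $\Lambda=\operatorname{ad}z_d\circ\operatorname{ad}_A^{-d}$, an invertible operator on $\mathfrak m$. By (A.2),
$$X=\Lambda S^{(d)}+(\text{order}\le d-1),\qquad B(\mu)=\Lambda S^{(d-1)}+(\text{order}\le d-2),$$
and $D\tau$ has order at most $d-2$.

Suppose that $\rho$ has order $j\ge0$. Then $D\rho$ contains the nonzero term $(\partial\rho/\partial S^{(j)},\Lambda S^{(j+d)})$. Since $d\ge2$, every other term in (4.1) has order less than $j+d$. This is impossible, so $\rho\in\mathbb C[\mu]\otimes\mathfrak E$.

Now (4.1) reads
$$a\,B(\mu)\cdot\rho=(D\tau)\,(\mu A+S)\cdot\rho,$$
and its right-hand side has order at most $d-2$. The terms containing $S^{(d-1)}$ give $\mathfrak m\cdot\rho=0$. Hence $\mathfrak g\cdot\rho=0$, and $\rho\in\mathbb C[\mu]$.

*Step 3. Conclusion.* By (3.6) and Lemma 3.4 with $\mu=0$, the functional $h$ takes the constant value $\rho(0)$ on $\mathcal T_A$. This set is invariant under $S(x)\mapsto sS(sx)$, for $s\neq0$. That substitution multiplies the value of a functional of weight $w$ by $s^{w-1}$.

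Letting $s\to0$, we see that the part of $h$ of weight one also has the constant value $\rho(0)$. This part is $\int(c,S)$ for some $c\in\mathfrak m$. So $(c,[A,N])=\rho(0)\,(A,N)$ for all $N\in\mathcal O_A$, that is, $[c,A]=\rho(0)A$. The left-hand side is in $\mathfrak m$ and the right-hand side is in $\mathfrak k$, so $\rho(0)=0$. ◇

**Proof of Prop. 2.1.** Apply (a) ⇔ (b) to (1.8), with $B=B_2^A$. By the Example in Section 2, $\mathcal T_A=\mathcal T$ in this case. ◇

## 5. Proof of Proposition 2.4.

In this section $\mathfrak g$, $A$ and $S$ are as in (1.8), and $\varepsilon=\lambda^{-1}$. We evaluate all differential polynomials on a pair $(q,r)\in\mathcal Q^2$. Write
$$G^A=e^uAe^{-u}=\begin{pmatrix}g&b\\ c&-g\end{pmatrix},\qquad g=1+O(\varepsilon),\quad b=\varepsilon q+O(\varepsilon^2).$$
The equations $(G^A)^2=1$ and $[L,G^A]=0$ give
$$g^2+bc=1,\qquad g_x=qc-rb,\qquad b_x=2\lambda b-2qg. \tag{5.1}$$
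Let $\phi\,(1,w)^T$ be the first column of $e^u$, so that $\phi=1+O(\varepsilon)$ and $w=O(\varepsilon)$. Eq. (1.6) and the relation $G^Ae^u=e^uA$ give
$$w_x=r-2\lambda w-qw^2,\qquad H_{11}=qw-\phi_x/\phi,\qquad g+bw=1. \tag{5.2}$$
The first equation has a unique solution in $\varepsilon\mathcal Q[[\varepsilon]]$. The term $\phi_x/\phi$ is a derivative in $\mathcal Q[[\varepsilon]]$. So, by Prop. 2.3, all conserved functionals vanish at $(q,r)$ if and only if $\operatorname{Res}(qw)=0$.

**5.1 Lemma.** *Holomorphic pairs are Treves pairs. The set of Treves pairs is invariant under the exchange $q\leftrightarrow r$, and under $\Theta^{\pm1}$ where these maps are defined.*

**Proof.** The first statement is clear. The exchange reverses time in (1.1), so it preserves the space of conserved functionals.

Let $(\tilde q,\tilde r)=\Theta(q,r)$, and put
$$f=2\lambda-q_x/q+qw,\qquad \tilde w=1/(qf).$$
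The first equation of (5.2) is equivalent to
$$(qw)_x=qr-qwf. \tag{5.3}$$
Hence $f_x/f=\tilde q\tilde w-qw$, and it follows that $\tilde w_x=\tilde r-2\lambda\tilde w-\tilde q\tilde w^2$. So $\tilde w$ is the series attached to $(\tilde q,\tilde r)$. Since $f=2\lambda(1+O(\varepsilon))$, the series $f_x/f$ has zero residue. Thus $\operatorname{Res}(\tilde q\tilde w)=\operatorname{Res}(qw)$.

The Treves pairs form the interior, in the $x$-adic topology, of the set $\{\operatorname{Res}(qw)=0\}$. The map $\Theta$ is a homeomorphism between open subsets of $\mathcal Q^2$, so it preserves this interior. ◇

Gesztesy and Weikard [17, Section 3] analysed the poles of algebro-geometric AKNS potentials by means of (5.1) and gauge transformations. The next lemma is in the same spirit, but no stationary equation is assumed.

**5.2 Lemma.** *A Treves pair which is not holomorphic satisfies (2.3) for unique integers $k,l\ge1$.*

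**Proof.** The numbers $l-k$ and $kl$ determine the positive integers $k,l$, so only existence needs proof. By Lemma 5.1 we may assume that $s=\operatorname{ord}q<0$.

*Step 1. The poles of $g,b,c$ have bounded order.* Differentiate the vanishing of $h_i^A$ along $(\delta q,\delta r)\in x^M\mathbb C[[x]]^2$. By Prop. A.1 i), we get $\operatorname{Res}(c\,\delta q+b\,\delta r)=0$. So all the coefficients of $b$ and $c$, as series in $\varepsilon$, have poles of order at most $M$. By (5.1), the coefficients of $g$ also have poles of bounded order. Thus
$$g,b,c\in\mathbb C[[x,\varepsilon]][x^{-1}].$$

The fraction field of this ring embeds both in $\mathcal Q((\varepsilon))$ and in $\mathbb C((\varepsilon))((x))$, compatibly with $\partial$. We continue to take $\operatorname{Res}$ in the first field, and we take $\operatorname{ord}$ in the second.

Let $\nu=\operatorname{ord}b$ and $n=-\operatorname{ord}g$. Since $b=\varepsilon q+\cdots$, we have $\nu\le s<0$. The last equation of (5.1) gives $\nu-1=s-n$, so $n-1=s-\nu\ge0$. From (5.1) and (5.2) we also obtain
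$$\lambda+qw=\frac qb+\frac{b_x}{2b}. \tag{5.4}$$

*Step 2. The zeros of $b$.* The series $\lambda x^{-\nu}b$ lies in $\mathbb C[[x,\varepsilon]]$. At $\varepsilon=0$ it reduces to $x^{-\nu}q$, which has order $n-1$. By the Weierstrass preparation theorem, it is a unit times a distinguished polynomial $\Pi\in\mathbb C[[\varepsilon]][x]$ of degree $n-1$. Moreover $\Pi|_{x=0}\neq0$, by the definition of $\nu$.

The roots $x_1,\dots,x_{n-1}$ of $\Pi$ are therefore nonzero Puiseux series in $\varepsilon$ without constant term. We may evaluate $q,g,b,c$ at these roots, and (5.1) gives
$$g(x_j)=\pm1,\qquad b_x(x_j)=-2q(x_j)g(x_j)\ne0 .$$
In particular, the roots are simple.

We have $q/b=\lambda\Xi/\Pi$ with $\Xi\in\mathbb C[[x,\varepsilon]]$. By Weierstrass division, $\Xi/\Pi$ is an element of $\mathbb C[[x,\varepsilon]]$ plus a proper fraction with denominator $\Pi$. The expansion of this fraction in $\mathcal Q((\varepsilon))$ is its expansion at $x=\infty$. So its coefficient of $x^{-1}$ is the sum of its residues at the $x_j$, and
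$$\operatorname{Res}\frac qb=\sum_j\frac{q(x_j)}{b_x(x_j)}=-\frac12\sum_jg(x_j).$$
Since $b=\varepsilon q\,(1+O(\varepsilon))$, we have $\operatorname{Res}(b_x/b)=s$. Taking residues in (5.4) now gives $\sum_jg(x_j)=s$.

Let $k$ be the number of roots with $g(x_j)=-1$, and let $l-1$ be the number with $g(x_j)=1$. Then
$$s=l-k-1,\qquad n=k+l,\qquad \nu=-2k .$$
Here $l\ge1$ by definition, and $k\ge1$ because $\nu<0$.

*Step 3. The leading term of $qr$.* We work in $\mathbb C((\varepsilon))((x))$. There $\operatorname{ord}(q/b)=s-\nu\ge0$, so (5.4) gives $qw=-k/x+O(1)$. By (5.3),
$$qr=(qw)_x+qw\Big(2\lambda-\frac{q_x}q+qw\Big)=\frac{k(1+s+k)}{x^2}+O\Big(\frac1x\Big)=\frac{kl}{x^2}+O\Big(\frac1x\Big).$$
This proves (2.3). ◇

**Proof of Prop. 2.4.** Call $(k,l)$ in Lemma 5.2 the *type* of the pair. If $(q,r)$ has type $(k,l)$, then $(\tilde q,\tilde r)=\Theta(q,r)$ is a Treves pair, and
$$\operatorname{ord}\tilde r=k-l+1,\qquad \tilde q\tilde r=qr-(q_x/q)_x=\frac{(k+1)(l-1)}{x^2}+O\Big(\frac1x\Big).$$
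If $l\ge2$, this pair is not holomorphic, and its type is $(k+1,l-1)$. If $l=1$, the product $\tilde q\tilde r$ has no double pole. By Lemma 5.2 the pair is then holomorphic, and $\operatorname{ord}\tilde r=k$. By induction, $\Theta^l(q,r)$ is holomorphic and its second component has order $k+l-1$.

Conversely, let $(\chi,\rho)$ be holomorphic with $\operatorname{ord}\rho=m\ge1$. By Lemma 5.1 and (2.2), $\Theta^{-1}(\chi,\rho)$ is a Treves pair of type $(m,1)$. The previous computation, with $q$ and $r$ exchanged, shows that $\Theta^{-1}$ takes type $(k,l)$ to type $(k-1,l+1)$ when $k\ge2$. Hence $\Theta^{-l}(\chi,\rho)$ is defined for $1\le l\le m$, and has type $(m+1-l,l)$.

Thus $\mathcal T_{k,l}$ is exactly the set of Treves pairs of type $(k,l)$. Lemmas 5.1 and 5.2 complete the proof. ◇

## A. Appendix. Lax operators and Lax vector fields.

The construction recalled here is due to Drinfeld and Sokolov [13]; see [14, Section 2] for arbitrary semisimple $A$. We include the proofs in order to fix the normalizations and to cover nonabelian $\mathfrak k$.

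For $i\geq1$, the coefficient of $\lambda^{-i}$ in (1.6) expresses $[u_{i+1},A]+H_i$ in terms of earlier coefficients. The decomposition $\mathfrak g=\mathfrak m\oplus\mathfrak k$ then determines $u_{i+1}$ and $H_i$. The first terms are
$$u_1=-\operatorname{ad}_A^{-1}S,\qquad H_1=\tfrac12[\operatorname{ad}_A^{-1}S,S]^{\mathfrak k},$$
and $u_i$ and $G_i^z$ have weight $i$. For $z\in\mathfrak z$, Eq. (1.6) gives $[L,G^z]=0$, that is,
$$G_0^z=z,\qquad [A,G_{j+1}^z]=(G_j^z)_x-[S,G_j^z]. \tag{A.1}$$
This recursion determines the linear part of $G_j^z$. A nonlinear monomial of weight $j$ has order at most $j-2$. Hence
$$G_j^z=\operatorname{ad}z\,\operatorname{ad}_A^{-j}S^{(j-1)}+(\text{order}\le j-2)\qquad(j\ge1). \tag{A.2}$$

**A.1 Proposition.**

*i) For $z\in\mathfrak z$, one has $\delta h_i^z/\delta S=(G_i^z)^{\mathfrak m}$.*

*ii) Each fundamental invariant $h_{d+1}^z$ has Hamiltonian vector field $[L,B_d^z]$.*

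*iii) Admissible vector fields conserve all fundamental invariants.*

**Proof.** i) Let $\delta$ be an arbitrary variation of $S$, and write $\delta(e^{\operatorname{ad}u})=e^{\operatorname{ad}u}\operatorname{ad}\omega$. Varying (1.6) gives
$$e^{-\operatorname{ad}u}\delta S=\delta H+\omega_x-[\lambda A+H,\omega].$$
Pairing with $z\in\mathfrak z$, we obtain $(G^z,\delta S)=\delta(z,H)+(z,\omega)_x$.

ii) For $z\in\mathfrak z$, (A.1) gives $[L,B_d^z]=[A,G_{d+1}^z]$, and i) applies. For $d=0$ and $z\in\mathfrak k$, the formula for $H_1$ gives $\delta h_1^z/\delta S=[z,\operatorname{ad}_A^{-1}S]$. So the Hamiltonian vector field is $[z,S]=[L,z]$.

iii) For $z\in\mathfrak z$ and any Lax vector field $[L,B]$, we have
$$\textstyle\int(G^z,[L,B])=-\int([L,G^z],B)=0 .$$
By i), every Lax vector field therefore conserves the $h_i^z$ with $z\in\mathfrak z$. An admissible vector field is $X_{h'}$, where $h'$ is a linear combination of these functionals. If $h$ is any fundamental invariant, $X_h$ is a Lax vector field by ii). So $\mathcal L_{X_{h'}}h=-\mathcal L_{X_h}h'=0$. ◇

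**A.2 Proposition.** *Every Lax vector field is the Hamiltonian vector field of a linear combination of fundamental invariants.*

**Proof.** Let $X=[L,B]$ with $B=\sum_{j=0}^dC_j\lambda^j$; we use induction on $d$. The coefficient of $\lambda^{d+1}$ shows that $C_d$ is $\mathfrak k$-valued. The $\mathfrak k$-part of the coefficient of $\lambda^d$ gives $(C_d)_x=0$. So $C_d=z$ is a constant element of $\mathfrak k$. If $d=0$, then $X$ is the Hamiltonian vector field of $h_1^z$.

Let $d\ge1$. The $\mathfrak m$-part of the coefficient of $\lambda^d$, and the $\mathfrak k$-part of the coefficient of $\lambda^{d-1}$, give
$$C_{d-1}^{\mathfrak m}=\operatorname{ad}_A^{-1}[z,S],\qquad (C_{d-1}^{\mathfrak k})_x=[S,C_{d-1}^{\mathfrak m}]^{\mathfrak k}.$$
A total derivative of order zero must vanish. Pairing the second equation with $y\in\mathfrak k$, we therefore find
$$(S,\operatorname{ad}y\,\operatorname{ad}z\,\operatorname{ad}_A^{-1}S)=0 .$$
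The three operators are skew on $\mathfrak m$, and the last one commutes with the other two. So the symmetric part of their product is $\frac12\operatorname{ad}[y,z]\,\operatorname{ad}_A^{-1}$, and it must be zero. Thus $[y,z]$ commutes with $\mathfrak m$, hence with $\mathfrak g$, and $[y,z]=0$.

This proves that $z\in\mathfrak z$. Now $B-B_d^z$ has degree less than $d$, and Prop. A.1 ii) completes the induction. ◇
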